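\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Torus factors of Milnor fibers]
{Torus factors of Milnor fibers and monodromy of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca expressed the cohomology of the Milnor fiber of a central arrangement, with its mixed Hodge structure, in terms of the irreducible factors. He deduced that the order of the monodromy is the greatest common divisor of their cardinalities. We give a short proof: one monomial change of variables splits a torus off the Milnor fiber, and splits the monodromy with it.

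It follows that the monodromy is trivial exactly when the Milnor fiber is isomorphic, as a variety, to the projective complement.

We also give short proofs of Dimca's theorems on plane arrangements and on a cohomologically Tate Milnor fiber without polynomial count.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an essential central hyperplane arrangement $\A$ in $\C^{n+1}$, $n\ge1$, and let $Q$ be the product of the equations of its $d$ hyperplanes. Put $\zeta_k=\exp(2\pi i/k)$ and let $\mu_k$ be the group generated by $\zeta_k$. The Milnor fiber $F=\{Q=1\}$ is a cyclic covering of the projective complement $M(\A)\subset\PP^n$, with deck group generated by the monodromy $h(x)=\zeta_dx$. A subscript $\beta$ on a cohomology group denotes the $\beta$-eigenspace of the monodromy.

We write $\A=\A_1\times\dots\times\A_q$ if, in suitable linear coordinates,
$$Q=Q_1(y_1)\cdots Q_q(y_q),$$
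where the $y_j$ are disjoint sets of variables and $Q_j$, of degree $d_j>0$, defines $\A_j$. The arrangement is {\it irreducible} if this forces $q=1$. From now on the $\A_j$ are irreducible, with Milnor fibers $F_j=\{Q_j=1\}$ and monodromies $h_j$. We set
$$d_0=\gcd(d_1,\dots,d_q),\qquad \T=\{\tau\in(\C^*)^q\mid \tau_1\cdots\tau_q=1\}.$$
Our main purpose is to give a simple proof of the following theorem of Dimca \cite[Theorem 1.4]{D}. References to \cite{D} follow the numbering of the arXiv version.

\begin{thm}\label{main}
(i) There is a natural isomorphism of graded mixed Hodge structures, defined over $\Q$ and hence over $\R$,
$$H^*(F,\C)\cong H^*(\T,\C)\otimes\bigoplus_{\beta\in\mu_{d_0}}H^*(F_1,\C)_\beta\otimes\dots\otimes H^*(F_q,\C)_\beta .$$
It takes $H^*(F,\C)_\beta$ onto the term indexed by $\beta$.

\noindent(ii) The order of $h^*$ on $H^*(F,\C)$ equals $d_0$, and this number depends only on the intersection lattice $L(\A)$.
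\end{thm}

The point of the proof is that the torus is already a factor of the variety $F$.

\begin{prop}\label{split}
There is a $\mu_{d_0}$-covering $Y$ of $M(\A_1)\times\dots\times M(\A_q)$ and an isomorphism of varieties
$$F\cong S\times Y,\qquad S\cong(\C^*)^{q-1},$$
under which $h$ is the product of a translation of the torus $S$ and the deck transformation $g$ of $Y$ given by $\zeta_{d_0}$.
\end{prop}

\begin{rk}\label{history}
Milnor fibers of products were studied by Oka \cite{O} and Sakamoto \cite{Sk}. Tapp \cite{T} obtained the formula in (i), without Hodge structures, by comparing two Leray spectral sequences.

The closest proof is that of \cite{D}. There $F$ is presented as a quotient of $\T\times F_1\times\dots\times F_q$ by a finite group acting on all the factors, with weights built from $\operatorname{lcm}(d_1,\dots,d_q)$. After computing the invariants, one constructs a lift of $h$ to this covering, and then an element of $\T$ acting as $h^{d_0}$. We keep from \cite{D} the use of finite group invariants and of Euler characteristics. The weights and both constructions disappear, since $h$ can be read off from Proposition \ref{split}. Two forerunners of that proposition also occur in \cite[Section 2]{D}: the analogous splitting of $M(\A)$, and a one-parameter group used to count points when $d_0=1$.

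For (ii) one needs Crapo's theorem \cite{C} that $\chi(M(\A_j))\ne0$. This fact is quoted in \cite{D}, and also in Suciu's recent work \cite{Su} on the condition $d_0=1$. We include a proof, using a graph which also replaces the partition lemma \cite[Lemma 2.1]{D}.
\end{rk}

The next statement contains \cite[Theorem 1.2 and Corollary 1.7]{D}, and adds to them the condition (iii).

\begin{cor}\label{triv}
The following are equivalent.

\noindent(i) $h^*$ is the identity of $H^*(F,\C)$.

\noindent(ii) $\A$ is reducible and $d_0=1$.

\noindent(iii) The varieties $F$ and $M(\A)$ are isomorphic.

If $Q$ and the hyperplanes of $\A$ are defined over $\Q$, then so are the factors $\A_j$. If moreover (i) holds, then $F$ and $M(\A)$ have polynomial count, with the same polynomial.
\end{cor}

Here a variety over $\Q$ has {\it polynomial count} if, outside finitely many characteristics, its number of points over the finite field $\F_r$ is given by one polynomial in $r$. A variety is {\it cohomologically Tate} if the mixed Hodge numbers $h^{a,b}$ of all its cohomology groups are zero for $a\ne b$.

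The two remaining theorems of \cite{D} concern these properties, and they too have short proofs. The first is \cite[Theorem 1.1]{D}. For $n=2$ and rational $\alpha\in(0,1)$, the coefficient of $t^\alpha$ in the spectrum of $\A$ is
\begin{equation}\label{spec}
m_\alpha=\dim Gr_F^2H^2(F,\C)_{\exp(-2\pi i\alpha)},
\end{equation}
because $Gr^2_F$ vanishes on the other cohomology groups of a smooth affine surface.

\begin{thm}\label{plane}
For $n=2$ the following are equivalent.

\noindent(i) $h^{a,b}(H^2(F,\C))=0$ whenever $a\ne b$.

\noindent(ii) $\A$ is reducible.

\noindent(iii) $h^*$ is the identity of $H^*(F,\C)$.

\noindent(iv) $m_\alpha=0$ for $0<\alpha<1$.
\end{thm}

The proof in \cite{D} uses the spectrum formula of Budur and Saito \cite{BS}, a weight theorem of Dimca and Lehrer \cite{DL}, and a discussion of cases. We replace these by one explicit $2$-form.

The second is \cite[Theorem 5.2]{D}, proved there by congruences modulo $8$ and a theorem of Katz. We obtain it from an exact count. Let $\G_n$ be the arrangement defined by $R_n=x_0\cdots x_n(x_0+\dots+x_n)$.

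\begin{thm}\label{count}
The Milnor fiber $F=\{R_2(y_1)R_4(y_2)=1\}$ of $\G_2\times\G_4$ is cohomologically Tate, and $h^*$ has order $2$. For each odd prime power $r$,
$$\frac{|F(\F_r)|}{r-1}=(r^2-3r+3)(r^4-5r^3+10r^2-10r+5)+(-1)^{\frac{r-1}2}r^3.$$
In particular $F$ does not have polynomial count.
\end{thm}

\section{Proof of Theorem \ref{main} and of Corollary \ref{triv}}\label{sec2}

We use two standard facts. Pull-backs by algebraic maps and the K\"unneth isomorphism are morphisms of rational mixed Hodge structures, and such morphisms are strict \cite{De}. For a finite Galois covering, pull-back identifies the rational cohomology of the base with the invariants of the deck group.

\medskip

{\bf Proof of Proposition \ref{split}.}
Choose a linear factor $\ell_j$ of $Q_j$ and identify $M(\A_j)$ with $\{\ell_j=1,\ Q_j\ne0\}$. Each $y_j$ with $Q_j(y_j)\ne0$ is uniquely $t_ju_j$, with $t_j\in\C^*$ and $u_j\in M(\A_j)$. Thus $\{Q\ne0\}=(\C^*)^q\times B$, where $B=\prod_jM(\A_j)$, and on this set
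$$Q=s(t)^{d_0}\,Q(u),\qquad s(t)=t_1^{d_1/d_0}\cdots t_q^{d_q/d_0}.$$
The exponents $d_j/d_0$ have no common factor, so they form a row of a matrix in $GL_q(\Z)$. The corresponding monomial change of variables gives $(\C^*)^q=S\times\C^*$, where $S=\ker s\cong(\C^*)^{q-1}$ and $s$ is the last coordinate. The equation of $F$ does not involve the factor $S$. Hence
\begin{equation}\label{prod}
F=S\times Y,\qquad Y=\{(s,u)\in\C^*\times B\mid s^{d_0}Q(u)=1\}.
\end{equation}
The map $h$ fixes $u$ and multiplies each $t_j$ by $\zeta_d$. So it translates $S$ and multiplies $s$ by $\zeta_d^{d/d_0}=\zeta_{d_0}$. \qed

\medskip

{\bf Proof of Theorem \ref{main} (i).}
Translations of a torus are homotopic to the identity, so Proposition \ref{split} gives
\begin{equation}\label{kun}
H^*(F)=H^*(S)\otimes H^*(Y),\qquad h^*=1\otimes g^*.
\end{equation}

Restrict the projection $p:F\to Y$ to $P=F_1\times\dots\times F_q\subset F$, obtaining $\rho:P\to Y$, $\rho(t,u)=(s(t),u)$. Both $P$ and $Y$ are Galois coverings of $B$, with groups $\Gamma=\prod_j\mu_{d_j}$ and $\mu_{d_0}$, and $\rho$ is equivariant for $s:\Gamma\to\mu_{d_0}$. This homomorphism sends each generator $h_j$ to $\zeta_{d_j}^{d_j/d_0}=\zeta_{d_0}$. Hence $\rho h_j=g\rho$, and $\rho$ is a Galois covering with group $K=\Gamma\cap\ker s$.

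So $\rho^*$ identifies $H^*(Y,\C)$ with $H^*(P,\C)^K$. The characters of $\Gamma$ trivial on $K$ are the powers of $s$, that is, those taking one value $\beta\in\mu_{d_0}$ on all the $h_j$. Therefore
\begin{equation}\label{eig}
\rho^*H^*(Y,\C)_\beta=H^*(F_1,\C)_\beta\otimes\dots\otimes H^*(F_q,\C)_\beta\qquad(\beta\in\mu_{d_0}).
\end{equation}
All the maps used are algebraic and $S\cong\T$, so \eqref{kun} and \eqref{eig} give the required isomorphism of mixed Hodge structures.

To make it independent of choices, use $\pi=(Q_1,\dots,Q_q):F\to\T$ in place of the projection to $S$. We have $\pi(\sigma,y)=\iota(\sigma)\pi(1,y)$, where $\iota:S\to\T$ is the isogeny $t\mapsto(t_j^{d_j})_j$. Thus $(\pi,p):F\to\T\times Y$ is $\iota\times\mathrm{id}$ followed by an automorphism, and it induces an isomorphism in rational cohomology. It again carries $h$ to the product of a translation and $g$. Since $p$ is the quotient map $F\to F/S$, none of $\pi$, $p$, $\rho$ depends on the $\ell_j$ or on the change of variables. \qed

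\medskip

For part (ii) we need a lemma. Let $E$ be a finite list of linear forms spanning the dual of $\C^k$, $k\ge1$. Repetitions and zero forms are allowed. Let $M(E)\subset\PP^{k-1}$ be the set where no member vanishes, and put $b(E)=(-1)^{k-1}\chi(M(E))$.

Choose $k$ independent members as coordinates. Let $G(E)$ be the graph whose vertices are the members of $E$, each coordinate being joined to the other members in which it occurs. This is the fundamental graph of matroid theory, see \cite{Kr}. Both parts of the lemma are known, and the recursion in the proof is Crapo's \cite{C}.

\begin{lem}\label{graph}
(i) If $E$ is the list of equations of $\A$, the irreducible factors of $\A$ are the connected components of $G(E)$. In particular $q$ and the $d_j$ are determined by $L(\A)$.

\noindent(ii) For any $E$ one has $b(E)\ge0$, and $b(E)>0$ if $G(E)$ is connected.
\end{lem}

\begin{proof}
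(i) A basis chosen from the equations of a product is a union of bases for the factors, so no edge joins two factors. Conversely, distinct components involve disjoint sets of variables, so the graph of an irreducible factor is connected. Finally, a coordinate $x_i$ occurs in $\ell$ exactly when replacing $x_i$ by $\ell$ gives another basis, and $L(\A)$ determines the bases.

(ii) We use induction on the length of $E$. If $E$ contains a zero form, then $M(E)$ is empty and $G(E)$ is disconnected. Assume it does not. If $k=1$, then $M(E)$ is a point, so let $k\ge2$. If some member is outside the span of the others, it is a coordinate occurring in no other member. Then $G(E)$ is disconnected, and $b(E)=0$ because $M(E)$ has a factor $\C^*$.

Otherwise, take any $\ell\in E$. The list $E'=E\setminus\ell$ still spans, and so does its restriction $E''$ to $\ker\ell$. From $M(E')=M(E)\sqcup M(E'')$ and additivity of $\chi$ we get
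$$b(E)=b(E')+b(E''),$$
and both terms are nonnegative by induction. If $G(E)$ is connected, choose for $\ell$ a leaf of a spanning tree. Removing $\ell$ leaves a connected graph, which is $G(E'')$ if $\ell$ is a coordinate and $G(E')$ if not. So one of the two terms is positive.
\end{proof}

{\bf Proof of Theorem \ref{main} (ii).}
The variety $B$ has the homotopy type of a finite CW-complex. Lift its cells to $Y$. Each cell contributes one regular representation of $\mu_{d_0}$ to the cochains, so for every $\beta\in\mu_{d_0}$
\begin{equation}\label{euler}
\sum_m(-1)^m\dim H^m(Y,\C)_\beta=\chi(B)=\prod_j\chi(M(\A_j)).
\end{equation}
By Lemma \ref{graph} this is not zero. Thus $\zeta_{d_0}$ is an eigenvalue of $g^*$, while $g^{d_0}=1$. By \eqref{kun} the order of $h^*$ is $d_0$, and by Lemma \ref{graph} (i) it is determined by $L(\A)$. \qed

\medskip

{\bf Proof of Corollary \ref{triv}.}
An irreducible $\A$ has $d_0=d\ge2$, so (i) and (ii) are equivalent by Theorem \ref{main}. If $d_0=1$, then $Y\cong B$ and $F\cong(\C^*)^{q-1}\times B$. This is also $M(\A)$, viewed as the slice $t_1=1$ of $\{Q\ne0\}$. Conversely, (iii) implies (i) by comparing dimensions, since $H^*(F,\C)_1=H^*(M(\A),\C)$.

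In the rational case, take the coordinates among rational equations of the hyperplanes. By Lemma \ref{graph} (i) they separate the factors, so the $\A_j$, $Q_j$ and $\ell_j$ can be taken over $\Q$. The isomorphism $F\cong M(\A)$ is then defined over $\Q$, hence over $\Z[1/N]$ for some $N$. Finally, $M(\A)$ has polynomial count by inclusion--exclusion, because the rank of each set of equations is unchanged modulo almost all primes. \qed

\section{Proof of Theorem \ref{plane}}

A reducible arrangement in $\C^3$ has a factor in one variable. Then $d_0=1$, so (ii) implies (iii). Under (iii) we have $H^2(F)=H^2(M(\A))$. By Brieskorn's theorem \cite{Br}, $H^m(M(\A),\C)$ is spanned by products of $m$ classes $d\log(\ell/\ell')$, with $\ell,\ell'$ equations of hyperplanes of $\A$, so it has type $(m,m)$. Hence (iii) implies (i). It implies (iv) by \eqref{spec}.

Now let $\A$ be irreducible. We construct a nonzero class of type $(2,0)$ in an eigenspace $H^2(F,\C)_\beta$ with $\beta\ne1$. This shows that both (i) and (iv) fail, and so completes the proof.

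First, $\A$ has four equations $\ell_1,\dots,\ell_4$, any three of which are independent. Indeed, choose coordinates $x,y,z$ among the equations. If another equation involves all three, take it together with $x,y,z$. If not, the graph of Lemma \ref{graph} being connected, after permuting the coordinates there are equations $ax+by$ and $cy+ez$ with $abce\ne0$. Take these together with $x$ and $z$.

Consider on $F$ the regular form
$$\omega=\frac{x\,dy\wedge dz-y\,dx\wedge dz+z\,dx\wedge dy}{\ell_1\ell_2\ell_3\ell_4},\qquad h^*\omega=\zeta_d^{-1}\omega.$$
Whenever $\{i,j,k,l\}=\{1,2,3,4\}$, the form $\ell_i\omega$ is a nonzero constant multiple of
$$d\log(\ell_j/\ell_l)\wedge d\log(\ell_k/\ell_l).$$
In particular $\omega\ne0$, since $F\to M(\A)$ is a covering.

Let $X$ be a smooth projective compactification of $F$ with normal crossing boundary, and let $C$ be a boundary curve. Since $F$ is closed in $\C^3$, some $\ell_i$ has a pole along $C$. The logarithmic form $\ell_i\omega$ has at most a simple pole along $C$, so $\omega$ has none. Hence $\omega$ is holomorphic on $X$, and its class has type $(2,0)$. This class is nonzero on $F$, because global forms on $X$ with at most logarithmic poles along the boundary inject into $H^*(F,\C)$, see \cite[(3.2.13), (3.2.14)]{De}. \qed

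\section{The Tate property in Theorem \ref{count}}\label{sec4}

The graph of $\G_n$ is a star, so $\G_n$ is irreducible. Over any field, $M(\G_n)$ is obtained from the coordinate torus of $\PP^n$ by removing a copy of $M(\G_{n-1})$, where $M(\G_0)$ is a point. Therefore
\begin{equation}\label{Nn}
\chi(M(\G_n))=(-1)^n,\qquad N_n:=|M(\G_n)(\F_r)|=\sum_{k=0}^n(-1)^{n-k}(r-1)^k.
\end{equation}

Let $n\ge2$ be even, and let $V_n$ be the $(-1)$-eigenspace in the cohomology of the Milnor fiber of $\G_n$. It is known that $\dim V_n=1$, see \cite{CS}, and we recall the standard argument. We have $V_n=H^*(M(\G_n),\LL)$, where $\LL$ is the rank one local system with monodromy $-1$ around each hyperplane. The hyperplanes cross normally in $\PP^n$, so by the K\"unneth formula the derived direct image of $\LL$ has zero stalks along them. Hence
$$H^m_c(M(\G_n),\LL)=H^m(M(\G_n),\LL).$$
As $M(\G_n)$ is smooth and affine, the left side vanishes for $m<n$ and the right side for $m>n$. Now \eqref{euler}, with $q=1$, and \eqref{Nn} give $\dim V_n=1$.

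A one-dimensional rational mixed Hodge structure, such as $V_n$, has type $(a,a)$ for some $a$. For $\A=\G_2\times\G_4$ we have $d_0=\gcd(4,6)=2$. By Theorem \ref{main}, $h^*$ has order $2$ and
$$H^*(F,\C)=H^*(M(\A),\C)\oplus\bigl(H^*(\C^*,\C)\otimes V_2\otimes V_4\bigr).$$
So $F$ is cohomologically Tate.

\section{The point count in Theorem \ref{count}}

In this example the change of variables of Section \ref{sec2} can be taken to be $(t_1,t_2)\mapsto(t_1t_2,\,t_1^2t_2^3)$, which is invertible over any field. Let $\varphi$ be the quadratic character of $\F_r$, with $\varphi(0)=0$. For $c\ne0$ the equation $s^2c=1$ has $1+\varphi(c)$ solutions. So \eqref{prod} gives
\begin{equation}\label{pts}
|F(\F_r)|=(r-1)(N_2N_4+J_2J_4),\qquad J_n=\sum_{u\in M(\G_n)(\F_r)}\varphi(R_n(u)).
\end{equation}

We evaluate the Jacobi sum $J_n$ in the classical way, compare \cite{W}. Let $\psi$ be a nontrivial additive character and let $\gamma=\sum_c\varphi(c)\psi(c)$ be the Gauss sum. Then $\gamma^2=\varphi(-1)r$, and $\sum_c\varphi(c)\psi(ca)=\varphi(a)\gamma$ for all $a\in\F_r$. For even $n$ the function $\varphi(R_n(x))$ is invariant under scaling, and taking $a=x_0+\dots+x_n$ gives
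\begin{align*}
\gamma(r-1)J_n&=\gamma\sum_{x\in\F_r^{n+1}}\varphi(R_n(x))
=\sum_{c\ne0}\varphi(c)\prod_{i=0}^n\sum_{x_i}\varphi(x_i)\psi(cx_i)\\
&=\sum_{c\ne0}\varphi(c)^{n+2}\gamma^{n+1}=(r-1)\gamma^{n+1}.
\end{align*}
Hence $J_2J_4=\gamma^6=\varphi(-1)r^3$. With \eqref{Nn} and \eqref{pts}, this is the formula of Theorem \ref{count}.

For each of the infinitely many primes congruent to $3$ modulo $4$, the formula gives one polynomial on the even powers of the prime and a different one on its odd powers. So $F$ does not have polynomial count. \qed

\begin{rk}
For $r=5$ and $r=13$ the formula gives $11160$ and $30575400$, in agreement with the computer counts in \cite[Remark 5.4]{D}. It shows that the pattern noticed there holds for all $r\equiv1$ modulo $4$. The two exceptions reported in the arXiv version, at $r=89$ and $r=97$, must be numerical errors: the listed counts are not divisible by $r-1$. No theorem of \cite{D} depends on them.
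\end{rk}

\begin{thebibliography}{99}

\bibitem{Br} E. Brieskorn, Sur les groupes de tresses, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. 317, Springer, 1973, 21--44.

\bibitem{BS} N. Budur, M. Saito, Jumping coefficients and spectrum of a hyperplane arrangement, Math. Ann. 347 (2010), 545--579.

\bibitem{CS} D. C. Cohen, A. I. Suciu, On Milnor fibrations of arrangements, J. London Math. Soc. (2) 51 (1995), 105--119.

\bibitem{C} H. H. Crapo, A higher invariant for matroids, J. Combin. Theory 2 (1967), 406--417.

\bibitem{De} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971), 5--57; III, ibid. 44 (1974), 5--77.

\bibitem{D} A. Dimca, Tate properties, polynomial-count varieties, and monodromy of hyperplane arrangements, Nagoya Math. J. 206 (2012), 75--97; arXiv:1012.1437.

\bibitem{DL} A. Dimca, G. Lehrer, Hodge--Deligne equivariant polynomials and monodromy of hyperplane arrangements, arXiv:1006.3462.

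\bibitem{Kr} S. Krogdahl, The dependence graph for bases in matroids, Discrete Math. 19 (1977), 47--59.

\bibitem{O} M. Oka, On the homotopy types of hypersurfaces defined by weighted homogeneous polynomials, Topology 12 (1973), 19--32.

\bibitem{Sk} K. Sakamoto, Milnor fiberings and their characteristic maps, in: Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 145--150.

\bibitem{Su} A. I. Suciu, Formality of finite abelian covers and Jordan blocks of the monodromy, arXiv:2611.25421.

\bibitem{T} D. Tapp, A result about Picard--Lefschetz monodromy, arXiv:math/0608659.

\bibitem{W} A. Weil, Numbers of solutions of equations in finite fields, Bull. Amer. Math. Soc. 55 (1949), 497--508.

\end{thebibliography}

\end{document}
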